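# Non-abelian theta functions converge to Bohr–Sommerfeld states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the moduli space of flat $K$-connections on a closed surface of genus at least two, where $K$ is any compact, simple, simply connected group. Stretching the surface along disjoint curves degenerates the Kähler polarization of $M$ to a mixed polarization. We prove that, at every level, the Kähler quantization converges to the mixed quantization. Sewn conformal blocks are asymptotic, uniformly on $M$, to explicit Gaussians centred on the Bohr–Sommerfeld fibres. They converge pointwise and as distributions, and the resulting isomorphism is asymptotically unitary after rescaling each summand. All fibres are covered, including the singular ones.

## 1. Introduction

### 1.1 The problem and previous results

Leung and Wang [LW1] study the mixed polarization defined by a torus action on a Kähler manifold. Its quantum states are supported on the integral levels of the moment map, and a regular level contributes the quantization of the reduced space. The question behind their work is invariance of polarization: is a real or mixed quantization the limit of Kähler quantizations?

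Convergence is known for toric manifolds [BFMN], for $T^*K$ [BHKMN], for flag manifolds and suitable toric degenerations [HK, HHK], and for regular levels of a holomorphic torus action [LW2].

A central example lies outside these results: the moduli space $M$ of flat connections, with the Goldman flows of a system of disjoint curves. These flows are neither holomorphic nor everywhere defined, and $M$ is singular. The following was known.

* For $SU(2)$ and a pants decomposition, Jeffrey and Weitsman [JW] showed that the number of Bohr–Sommerfeld fibres is the Verlinde number. Relating the two quantizations themselves is a main theme of Tyurin's programme [Ty].
* For general $K$, factorization holds for conformal blocks [TUY] and for Riemann–Roch numbers [MW]. There are related algebraic degenerations [Ma, BH]. These results do not describe the behaviour of the sections on $M$.
* Andersen proved convergence of the polarizations [A1]. For $SU(2)$, his preprint [A2] states that parallel transport for the Hitchin connection has a limit, which is an isomorphism onto the Jeffrey–Weitsman space. We do not use this.

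We prove convergence of the quantizations for every $K$, every level and every curve system. To my knowledge this is new for all groups of rank at least two, and the uniform asymptotic formula in (A) below is new also for $SU(2)$.

### 1.2 Setting

**The group.** Let $\mathfrak g=\mathfrak k_{\mathbb C}$, with Cartan subalgebra $\mathfrak h=\mathfrak t_{\mathbb C}$ and highest root $\theta$. Normalize the invariant form by $(\theta,\theta)=2$, and use it to identify $\mathfrak h_{\mathbb R}=i\mathfrak t$ with its dual. Put $\ell_0=1-(\theta,\cdot)$ and $\ell_i=(\alpha_i,\cdot)$ for the simple roots $\alpha_i$.

The alcove $\Delta=\{\text{all }\ell_i\ge0\}$ parametrizes conjugacy classes by $\nu\mapsto e^{2\pi i\nu}$. Fix an integer $k\ge1$, let $P_k$ be the set of weights in $k\Delta$, and put
$$c=\frac{k}{2\pi},\qquad \kappa=\frac{k}{2\pi i}.$$

**The surfaces.** Let $X$ be a compact Riemann surface, possibly disconnected, with $2r\ge2$ points $p_e^\pm$ removed. Choose coordinates $z_e^\pm$ centred at these points and defined near disjoint closed unit discs. Let $\Sigma$ be the complement of the discs. In each disc write $z=e^{-(u+i\vartheta)}$.

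Gluing by $z_e^+z_e^-=q_e$ gives a closed surface $C_q$, which we assume connected and of genus at least $2$. It consists of $\Sigma$ and $r$ necks $0\le u\le t_e=-\log|q_e|$. On the necks we use the coordinates from $p_e^+$. Write $C_t$ when $q_e=e^{-t_e}$, and put $\tau=\min_e t_e$.

Identify the surfaces $C_t$ by diffeomorphisms that fix $\Sigma$ and $\vartheta$ and stretch $u$. They then share one moduli space $M$ of flat connections, of real dimension $2d$. The holonomies around the necks define a continuous map $\nu:M\to\Delta^r$.

A connection is in *normal form* if it equals $-i\nu_e\,d\vartheta$ near the $e$-th neck, with $\nu_e\in\Delta$. Such a connection defines one on every $C_t$ and one on $X$.

**States.** On a closed surface $C$, let $\mathcal A=\Omega^1(C,\mathfrak k)$. On a punctured surface $X$ with weights $\mu_p\in\pm\Delta$, let $\mathcal A$ consist of the connections equal to $-i\mu_p\,d\vartheta$ near each puncture $p$. The prequantum connection on $\mathcal A\times\mathbb C$ is
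$$\nabla_Bs=Ds[B]+\frac\kappa2\,s\int(B\wedge A).$$

A *state* is a bounded, holomorphic, gauge-invariant section. Explicitly, it is a bounded function $s$ on $\mathcal A$, smooth on finite-dimensional affine subspaces, such that
$$\nabla_Bs=0,\qquad Ds[d_A\epsilon]=\frac\kappa2\,s\int(d\epsilon\wedge A)\tag{1.1}$$
for all compactly supported $B\in\Omega^{1,0}(\mathfrak g)$ and $\epsilon\in\Omega^0(\mathfrak g)$. We write $\mathcal H(C)$ and $\mathcal H(X,\mu)$ for the spaces of states.

The second equation in (1.1) does not involve the complex structure. It defines the Chern–Simons bundle $L^k$: a section of $L^k$ over a subset of $M$ is a gauge-equivariant function on the corresponding flat connections. This makes sense even where stabilizers act nontrivially on the fibre. The space $\mathcal H(C)$ is the usual Kähler quantization of $M$, the space of non-abelian theta functions [RSW, ADW].

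**The mixed quantization.** For $\nu\in\Delta^r$, give $p_e^\pm$ the weight $\pm\nu_e$, and set
$$\mathcal H_{\rm mix}=\bigoplus_{\nu\in\Delta^r}\mathcal H(X,\nu).$$
For $\lambda\in P_k^r$, put $\mathcal H_\lambda=\mathcal H(X,\lambda/k)$ and $M^\lambda=\nu^{-1}(\lambda/k)$. Cutting maps $M^\lambda$ onto the moduli space $M_\lambda$ of flat connections on $X$ with these holonomies. Let $2d_\lambda=\dim M_\lambda$.

At a flat connection in normal form, a $d_A$-closed form $B\in\Omega^1_c(\Sigma,\mathfrak g)$ lies in the *mixed polarization* $\mathcal P$ if $B^{0,1}=\bar\partial_A\xi$ on $X$ for some bounded smooth $\xi$. These are the directions along a level of $\nu$ that do not deform the parabolic bundle on $X$.

We will show that $\mathcal H_\lambda$ is isomorphic to the space of conformal blocks with weights $\lambda$. That is the space of parabolic theta functions on $M_\lambda$ [LS; T, §9]. Thus $\mathcal H_{\rm mix}$ is the sum of the quantizations of the reduced spaces, as in [LW1].

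### 1.3 The theorem

For $\lambda\in P_k^r$, define functions on $M$ by
$$G_t=\exp\Big(-\frac k2\sum_e t_e\,|\nu_e-\lambda_e/k|^2\Big),\qquad
\delta_\lambda=\min\{\ell_i(\nu_e):\ \ell_i(\lambda_e/k)>0\}.$$
The open set $\{\delta_\lambda>0\}$ contains $M^\lambda$ and all points whose neck holonomies are regular.

**Theorem.** *We have $\mathcal H_{\rm mix}=\bigoplus_{\lambda\in P_k^r}\mathcal H_\lambda$. For $\tau\ge2$ there are linear maps*
$$U_t:\mathcal H_{\rm mix}\to\mathcal H(C_t),$$
*which are isomorphisms for large $\tau$, with the following properties for every $\lambda$ and every $0\neq\sigma\in\mathcal H_\lambda$.*

**(A) Gaussian profile.** *The values of $\sigma$ on flat connections in normal form define a section of $L^k$ over $M^\lambda$. It has a continuous extension $\tilde\sigma$ to $\{\delta_\lambda>0\}$ such that*
$$|U_t\sigma|\le C\,G_t\ \text{ on }M,\qquad
|U_t\sigma-G_t\tilde\sigma|\le C\,G_t\,e^{-\tau\delta_\lambda}\ \text{ on }\{\delta_\lambda>0\}.$$
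*Neither $\tilde\sigma$ nor the constant $C$ depends on $t$.*

**(B) Pointwise limit.** *As $\tau\to\infty$, $U_t\sigma$ tends to $\sigma$ on $M^\lambda$ and to $0$ elsewhere. The limit is covariantly constant along $\mathcal P$. It is nonzero, and in fact $\max_{M^\lambda}|\sigma|=\sup_{\mathcal A}|\sigma|$.*

**(C) Distributional limit.** *Let $t=Tt^0$, with $t^0\in(0,\infty)^r$ fixed and $T\to\infty$. Then, against continuous test sections,*
$$T^{(d-d_\lambda)/2}\,(U_t\sigma)\,\mathrm{vol}_M\longrightarrow\sigma\,m_\lambda\ne0.$$
*Here $m_\lambda$ is a finite measure on $M^\lambda$, independent of $\sigma$. Its image in $M_\lambda$ is a positive multiple of the Liouville measure.*

**(D) Unitarity.** *Along the same ray there is $b_\lambda>0$ such that, for $\sigma'\in\mathcal H_\lambda$,*
$$T^{(d-d_\lambda)/2}\int_M U_t\sigma\,\overline{U_t\sigma'}\ \mathrm{vol}_M\longrightarrow b_\lambda\int_{M_\lambda}\sigma\,\overline{\sigma'}\ \mathrm{vol}_{M_\lambda}.$$
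*Inner products between different summands decay exponentially.*

Liouville measures are taken on principal strata. On each summand, $U_t$ is an explicit scalar multiple of the sewing map of [TUY].

The proof has three main ideas. An exact formula on the necks turns the weights of a loop group representation into Gaussian decay rates (§§4–5). A maximum principle shows that the leading term survives on flat connections, however singular the fibre is. A scaling argument shows that the singular strata of $M_\lambda$ carry no mass in the limit (§6).

## 2. Estimates for states

For $(0,1)$-forms put $\langle a,b\rangle=\int(a_{\bar z},b_{\bar z}^*)\,dx\,dy$, where $*$ is antilinear and equals $-1$ on $\mathfrak k$.

A *Ward function* on a Riemann surface $U$ is a function $\Phi$ on $\Omega_c^{0,1}(U,\mathfrak g)$ with three properties. It is holomorphic on finite-dimensional subspaces. It is bounded on $L^2$-bounded sets with common compact support. Finally, for compactly supported $\epsilon$,
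$$D\Phi(a)\big[\bar\partial\epsilon+[a,\epsilon]\big]=\kappa\,\Phi(a)\int(\partial\epsilon\wedge a).\tag{2.1}$$

On a closed surface, the substitution
$$s(A)=\Psi(a)\,e^{-c\|a\|^2},\qquad a=A^{0,1},$$
turns (1.1) into the statement that $\Psi$ is a Ward function. This is the standard description of Chern–Simons states [GK].

Since $|\Psi(a)|\le\|s\|_\infty e^{c\|a\|^2}$, Cauchy's estimates extend $\Psi$ holomorphically to all $L^2$ forms. They also give Montel's theorem in the following form. A sequence of holomorphic functions on a separable Hilbert space, uniformly bounded on bounded sets, has a subsequence converging uniformly on compact sets, together with its directional derivatives.

**Lemma 1.** *For every state, on a closed or punctured surface,*
$$|\nabla_Bs|\le e^c\|s\|_\infty\|B^{0,1}\|,\qquad \nabla_{d_A\epsilon}s=-\kappa\, s\int(\epsilon,F_A).$$

*Proof.* For the inequality, we may assume $B=b$ has type $(0,1)$ and norm one. Let $A_\zeta^{0,1}=a+\zeta b$. The function
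$$s(A_\zeta)\exp\big(c|\zeta|^2-2ic\operatorname{Im}(\zeta\langle b,a\rangle)\big)$$
is entire in $\zeta$, with derivative $\nabla_bs$ at $0$. Apply Cauchy's estimate on the unit circle.

The identity follows from (1.1), because $\int(d\epsilon\wedge A)+\int(d_A\epsilon\wedge A)=-2\int(\epsilon,F_A)$. ∎

The next argument adapts the norm monotonicity of Guillemin and Sternberg [GS]; compare [DLZ].

**Lemma 2 (maximum principle).** *On a closed surface of genus at least two, $\|s\|_\infty=\max_M|s|$.*

*Proof.* Let $A_0$ be flat and let $\epsilon$ be $i\mathfrak k$-valued. Let $A_y$ be the complex gauge transform of $A_0$ by $e^{y\epsilon}$. By (2.1), $s$ vanishes either everywhere or nowhere on this path. In the second case Lemma 1 gives
$$\frac d{dy}\log|s(A_y)|=-\kappa\int(\epsilon,F_{A_y}),\qquad
\frac{d^2}{dy^2}\log|s(A_y)|=-4c\,\|\bar\partial_{A_y}\epsilon\|^2 .$$
The first derivative vanishes at $y=0$, so $|s(A_y)|\le|s(A_0)|$.

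By polar decomposition, $|s|\le\max_M|s|$ on every complex gauge orbit containing a flat connection. Every stable orbit contains one [R], and stable connections are dense [AB]. ∎

This also shows that on a closed surface a continuous solution of (1.1) is automatically bounded.

**Lemma 3.** *Every $\sigma\in\mathcal H_\lambda$ is covariantly constant along $\mathcal P$. For $\sigma,\sigma'\in\mathcal H_\lambda$, the function $\sigma\overline{\sigma'}$ on flat connections descends to $M_\lambda$.*

*Proof.* Let $A$ be flat and let $B^{0,1}=\bar\partial_A\xi$ with $\xi$ bounded. Let $\eta$ be a compactly supported cutoff equal to $1$ on $\Sigma$. By Lemma 1,
$$|\nabla_B\sigma|=|\nabla_{B-d_A(\eta\xi)}\sigma|\le e^c\|\sigma\|_\infty\|\xi\,\bar\partial\eta\|.$$
The right side tends to zero when $\eta$ decreases slowly along the cylindrical ends.

Now let $A$ and $A^g$ be flat connections in normal form on $X$, with the same weights. On each end, $g$ is $A$-parallel. Centralizers in $K$ are connected, so there $g=e^\xi$ with $\xi$ parallel and $\mathfrak k$-valued. Extend $\xi$ to $X$.

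The path $A^{\exp(y\xi)}$ is tangent to $\mathcal P$, so $\sigma\overline{\sigma'}$ is constant on it. The remaining transformation $e^{-\xi}g$ has compact support. The group of such transformations is connected, because $K$ is $2$-connected, so it preserves $\sigma\overline{\sigma'}$ by (1.1). ∎

Write $\Phi\langle a_1,\dots,a_m\rangle=D^m\Phi(0)(a_1,\dots,a_m)$. When the supports are pairwise disjoint we call these numbers, for $m\ge0$, the *correlators* of $\Phi$. Differentiating (2.1) gives, for arbitrary supports,
$$\Phi\langle\bar\partial\epsilon,a_1,\dots,a_m\rangle=\sum_j\Phi\langle\dots,[\epsilon,a_j],\dots\rangle+\kappa\sum_j\Phi\langle\dots,\widehat{a_j},\dots\rangle\int(\partial\epsilon\wedge a_j).\tag{2.2}$$
In particular the Schwartz kernel of $D^m\Phi(0)$ is holomorphic off the diagonals.

**Lemma 4.** *A Ward function is determined by its correlators.*

*Proof.* Suppose all correlators vanish and $D^m\Phi(0)$ is the first nonzero derivative. By (2.2), its kernel is annihilated by $\bar\partial$ in every variable, so it is holomorphic on $U^m$. It vanishes off the diagonals, hence everywhere. This is a contradiction. ∎

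For compactly supported $\mathfrak h$-valued $\phi$, equation (2.1) integrates to
$$\Phi(\bar\partial\phi+e^{-\operatorname{ad}\phi}a)=\Phi(a)\exp\Big(\kappa\int(\partial\phi\wedge a)+\frac\kappa2\int(\partial\phi\wedge\bar\partial\phi)\Big).\tag{2.3}$$
Suppose $a$ vanishes on a cylinder with coordinate $u+i\vartheta$. Let $\varphi(u)$ be $\mathfrak h$-valued, with compact support in that cylinder. Then
$$\Phi(a+\varphi\,\bar\partial u)\exp\Big(\frac k4\int(\varphi,\varphi)\,du\Big)\quad\text{depends on $\varphi$ only through }\int\varphi\,du.\tag{2.4}$$
To see this, apply (2.3) to a primitive of the difference of two choices of $\varphi$. The integral of $\kappa\,\partial u\wedge\bar\partial u$ over the circle is $-\frac k2du$, which gives the stated constant.

## 3. States and conformal blocks

Let $X$ have weights $\mu_p\in\pm\Delta$ and a puncture on every component. If $k\mu_p$ is integral, let $W_p$ be the irreducible integrable level-$k$ module generated by a vector $v_p$ of degree zero and extremal weight $k\mu_p$. Put $v=\bigotimes v_p$.

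The space of conformal blocks $\mathcal V(X,\mu)$ consists of the functionals on $\bigotimes W_p$ invariant under meromorphic $\mathfrak g$-valued functions with poles only at the punctures. We set it equal to zero if some $k\mu_p$ is not integral. Write $\mathcal V_\lambda=\mathcal V(X,\lambda/k)$. For closed $C$, define $\mathcal V(C)$ using one auxiliary puncture of weight zero.

A *step function* at a puncture is a smooth function $\chi(u)$, supported in $u>0$ and equal to $1$ for large $u$. We use four known results.

**(I1) Correlators** [TUY, §2.4]. A block $\psi$ has correlators $\psi\langle a_1,\dots,a_m;w\rangle$, for $w\in\bigotimes W_p$ and forms with disjoint supports. They are symmetric, their kernels are holomorphic off the diagonals, and for $m=0$ they equal $\psi(w)$. Let $Y$ be a meromorphic $\mathfrak g$-valued germ at $p$, and let $\chi$ be a step function supported close to $p$ and away from the $a_j$. Then
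$$\psi\langle a_1,\dots,a_m,Y\bar\partial\chi;w\rangle=\psi\langle a_1,\dots,a_m;Yw\rangle.$$

**(I2) Factorization** [TUY]. $\dim\mathcal V(C_q)=\sum_{\lambda\in P_k^r}\dim\mathcal V_\lambda$.

**(I3) Convergence of sewing** ([TUY]; for arbitrary coordinates and several necks, [G, §13]). The module at $p_e^-$ is the graded dual of the module at $p_e^+$. For $n\in\mathbb N^r$, let $\gamma_n\in\bigotimes W_p$ be the tensor product of the identity elements in degrees $n_e$. Put
$$\mathbb D=\{q:\ 0<|q_e|<e^{-1}\ \text{for all }e\}.$$
Let $\Sigma^+$ be $\Sigma$ together with the collars $0\le u<1$ at the points $p_e^+$. For $\psi\in\mathcal V_\lambda$ and $q\in\mathbb D$, there is a block $S_q\psi\in\mathcal V(C_q)$ whose vacuum correlators on $\Sigma^+$ are
$$\sum_n q^n\,\psi\langle a_1,\dots,a_m;\gamma_n\rangle.$$
This series converges locally uniformly in $q$.

**(I4) Theta functions** ([BL, F, KNR, LS]; for the gauge-theoretic description, [ADW] and [T, §8]). For closed $C$ of genus at least two, $\dim\mathcal H(C)=\dim\mathcal V(C)$.

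**Proposition 5.** *There is a linear injection $\mathcal H(X,\mu)\to\mathcal V(X,\mu)$. For closed $C$ it gives an isomorphism $\mathcal H(C)\cong\mathcal V(C)$, under which the correlators of $\Psi$ are the vacuum correlators of the block.*

*Proof.* **Step 1: a Ward function.** Choose a smooth $f:X\to\mathfrak h_{\mathbb R}$ equal to $\mu_pu$ near each puncture. Write $a_f=e^{-\operatorname{ad}f}a$. Every $A\in\mathcal A$ has $A^{0,1}=\bar\partial f+a_f$ for a unique compactly supported $a$. Given a state $s$, put
$$\Phi(a)=s(A)\exp\big(c\|a_f\|^2+2c\operatorname{Re}\langle a,\bar\partial f\rangle\big)\,\exp\Big(-\kappa\int(\partial f\wedge a)\Big).$$
The first exponent is $c\int(|A^{0,1}|^2-|\bar\partial f|^2)$, so $\Phi$ is holomorphic, as in the closed case.

The variation $\delta a=\bar\partial\epsilon+[a,\epsilon]$ is the gauge variation of $A^{0,1}$ by $\epsilon_f$. Under it, the product of the first two factors has logarithmic variation
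$$\kappa\int(\partial\epsilon_f\wedge A^{0,1})=\kappa\int(\partial\epsilon\wedge a)+\kappa\int(\partial f\wedge\delta a).$$
Thus $\Phi$ is a Ward function. Since $-\kappa\int(\partial f\wedge a)=2c\langle a,\bar\partial f\rangle$, it satisfies
$$|\Phi(a)|\le\|s\|_\infty\exp\big(c\|a_f\|^2+4c\operatorname{Re}\langle a,\bar\partial f\rangle\big).\tag{3.1}$$

**Step 2: the affine relations.** For meromorphic germs $Y_j$ at the punctures, define
$$\psi(Y_1\cdots Y_m)=\Phi\langle Y_1\bar\partial\chi_1,\dots,Y_m\bar\partial\chi_m\rangle.$$
The steps are taken on disjoint annuli, with later indices closer to the puncture. By (2.2), the value is unchanged if a step moves without crossing another.

When two adjacent steps cross, (2.2) gives the relation
$$Y_1Y_2-Y_2Y_1=[Y_1,Y_2]+k\operatorname{Res}(dY_1,Y_2).$$
So $\psi$ is a functional on the tensor product of the level-$k$ enveloping algebras.

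For a global meromorphic $Y$, apply (2.2) to $\epsilon=Y(1-\sum_p\chi_p)$, with the steps of the $\chi_p$ outside all the others. This gives $\sum_p\psi(Y_p\cdots)=0$, which is the required invariance.

**Step 3: the highest weight relations.** Fix $a$ and a puncture with weight $\mu\in\Delta$. (For $\mu\in-\Delta$, reverse the positive roots.) Take step functions supported beyond $\operatorname{supp}a$, in the region where $f=\mu u$.

For $h\in\mathfrak h$, the entire function
$$h\longmapsto\Phi(a+h\bar\partial\chi)\exp\Big(\frac k4(h,h)\int\chi'^2\Big)$$
is independent of $\chi$, by (2.4). Letting $\int\chi'^2\to0$ in (3.1) bounds it by $C_a|e^{k(h,\mu)}|$. By Liouville's theorem it equals $e^{k(h,\mu)}\Phi(a)$. Hence $\psi(\cdots h)=k(h,\mu)\,\psi(\cdots)$.

For a root vector $Y=e_\alpha z^j$, the entire function
$$p(\zeta)=\Phi(a+\zeta Y\bar\partial\chi)$$
is independent of $\chi$. This follows from (2.1), since $e_\alpha$ is isotropic and commutes with itself. For the same reason,
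$$\Phi\Big(a+\sum_l\zeta_lY\bar\partial\chi_l\Big)=p\Big(\sum_l\zeta_l\Big).$$
So the derivatives of $p$ at zero compute insertions of powers of $Y$.

Put $\ell=(\alpha,\mu)+j$. Then
$$\|(Y\bar\partial\chi)_f\|^2=\text{const}\cdot\int e^{-2\ell u}\chi'^2\,du.$$
If $\ell\ge0$, this can be made arbitrarily small. By (3.1), $p$ is then bounded, hence constant, and $\psi(\cdots Y)=0$. This applies to all the affine simple raising operators. It therefore applies to $z\mathfrak g[z]$, and by continuity to all germs vanishing at the puncture.

**Step 4: integrability.** For arbitrary $\ell$, let $R=\log|\zeta|$ be large and place the step of $\chi$ in $[2R,2R+1]$. Fix $b$ with $b|\alpha|^2\ge1+2|\ell|$. Choose $\beta(u)$ supported in $(R,4R)$, equal to $bR$ on the step, with $|\beta'|\le2b$.

Apply (2.3) with $\phi=\beta\alpha$, and then (3.1). The root vector term now has bounded weighted norm. Moreover $\langle\bar\partial\phi,\bar\partial f\rangle=0$ and $\|\bar\partial\phi\|^2=O(b^2R)$. Hence
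$$|p(\zeta)|\le C_a|\zeta|^N$$
for large $|\zeta|$, with $N$ an integer independent of $a$. Therefore $\psi(\cdots Y^{N+1})=0$.

Thus $\psi$ factors through a tensor product of integrable highest weight modules. Each factor is zero unless $k\mu_p$ is integral, and is $W_p$ otherwise [Kac, §§10.1–10.4]. So $\psi\in\mathcal V(X,\mu)$.

**Step 5: conclusion.** The correlators of $\Phi$ and the correlators $\psi\langle\cdots;v\rangle$ have holomorphic kernels with the same Laurent coefficients on nested annuli. They agree by analytic continuation. Lemma 4 gives injectivity.

For closed $C$, remove one point and take $f=0$. Restricting $\Psi$ to forms vanishing near that point loses nothing, by $L^2$ continuity. Surjectivity follows from (I4). ∎

In particular $\mathcal H(X,\nu)=0$ unless $k\nu\in P_k^r$. This is the first assertion of the Theorem.

## 4. An exact expansion

**Lemma 6.** *Let $q_j\to q$ in $\mathbb D$, and let $A_j$ be flat on $C_{q_j}$. After gauge transformations and passage to a subsequence, the $A_j$ are in normal form, their parameters $\nu$ converge, and $A_j|_\Sigma$ converges in $L^2$.*

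*Proof.* Trivialize the family smoothly near $q$, fixing $\Sigma$. Since $\operatorname{Hom}(\pi_1,K)$ is compact, we may assume that the $A_j$ converge smoothly.

At one point of each neck, choose a frame in which the holonomy is $e^{2\pi i\nu_{j,e}}$, with $\nu_{j,e}\in\Delta$. Along a subsequence, the frames and parameters converge. Parallel transport, corrected by $e^{-i\nu_{j,e}\vartheta}$, gives gauge transformations $g_j\to g$ on slightly enlarged necks that put $A_j$ in normal form.

The map $g$ extends to the whole surface because $\pi_1K=0$. The maps $g^{-1}g_j\to1$ extend by cutting off their logarithms. ∎

It follows that all points of $M$ have normal forms whose restrictions to $\Sigma$ lie in one $L^2$-bounded set. The same set works for every $t$.

Fix $\psi\in\mathcal V_\lambda$. Let $s_q$ be the state corresponding to $S_q\psi$ under Proposition 5, and let $\Psi_q$ be its Ward function. Let $\mathcal B$ be the Hilbert space of $\mathfrak g$-valued $L^2$ forms of type $(0,1)$ on $\Sigma$.

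For $a\in\mathcal B$ and $h\in\mathfrak h^r$, define
$$Z(q,h,a)=\Psi_q\Big(a+\sum_e\varphi_e\,\bar\partial u\Big)\exp\Big(\frac k4\sum_e\int(\varphi_e,\varphi_e)\,du\Big),\tag{4.1}$$
where $\varphi_e\in L^2([0,t_e],\mathfrak h)$ has integral $h_e$. By (2.4) and continuity, the choice of $\varphi_e$ does not matter.

A connection in normal form has $A^{0,1}=\nu_e\bar\partial u$ on the $e$-th neck. That neck contributes $\frac k4t_e|\nu_e|^2$ to $c\|A^{0,1}\|^2$. Taking $\varphi_e=\nu_e$ in (4.1), we obtain
$$s_q(A)=\exp\Big(-c\|a\|^2-\frac k2\sum_et_e|\nu_e|^2\Big)\,Z\big(q,(t_e\nu_e)_e,a\big),\qquad a=A^{0,1}|_\Sigma.\tag{4.2}$$

We may instead take $\varphi_e=h_e\chi'$, with one fixed step in $(0,1)$. This expresses $Z$ through the restriction of $\Psi_q$ to the fixed surface $\Sigma^+$.

**Lemma 7.** *The function $Z$ is holomorphic on $\mathbb D\times\mathfrak h^r\times\mathcal B$. It is bounded when $(q,h)$ stays in a compact set and $a$ in a bounded set.*

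*Proof.* We first show that $\|s_q\|_\infty$ is locally bounded. Suppose instead that $q_j\to q$ and $N_j=\|s_{q_j}\|_\infty\to\infty$.

By Montel's theorem, a subsequence of $\Psi_{q_j}/N_j$ converges uniformly on compact sets of $L^2$ forms on $\Sigma^+$. The limit is a Ward function. Its correlators vanish, since those of $\Psi_{q_j}$ are bounded by (I3). By Lemma 4 the limit is zero.

By Lemma 2 there are flat connections $A_j$ with $|s_{q_j}(A_j)|=N_j$. Put them in the form given by Lemma 6. Then (4.2), and (4.1) with the fixed step, give $s_{q_j}(A_j)/N_j\to0$. This is a contradiction.

The restrictions of the $\Psi_q$ to $\Sigma^+$ therefore form a normal family, locally in $q$. Their correlators are holomorphic in $q$. By Lemma 4, all subsequential limits as $q'\to q$ equal $\Psi_q$, so $\Psi_q(a)$ is continuous in $q$.

The integral $\oint\Psi_q\,dq_e$ around a small contour is a Ward function with vanishing correlators, hence zero. Morera's theorem finishes the proof. ∎

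Decompose $\gamma_n=\sum_\alpha\gamma_{n,\alpha}$ according to the weights $\alpha=(\alpha_e)$ of the modules at the points $p_e^+$. Normalize the generators so that $\gamma_{0,\lambda}=v$.

**Proposition 8.** *There is an expansion*
$$Z(q,h,a)=\sum_{n,\alpha}q^ne^{(\alpha,h)}Z_{n,\alpha}(a),\tag{4.3}$$
*converging absolutely and uniformly on the sets in Lemma 7. Only pairs with $\gamma_{n,\alpha}\ne0$ occur. The map $\psi\mapsto Z_{0,\lambda}$ is injective.*

*Proof.* Take $h_1,\dots,h_j$, each in one factor of $\mathfrak h^r$. Represent their sum in (4.1) by $\sum_l h_l\bar\partial\chi_l$, with disjoint steps in $(0,1)$. The exponent in (4.1) then has no cross terms, so it does not affect the term multilinear in $h_1,\dots,h_j$.

For forms $a_1,\dots,a_m$ with disjoint supports in $\Sigma$, (I1) and (I3) now give
$$D_h^jD_a^mZ(q,0,0)(h_1,\dots,h_j,a_1,\dots,a_m)=\sum_nq^n\,\psi\langle a_1,\dots,a_m;h_1\cdots h_j\gamma_n\rangle.$$

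Let $Z_n(h,a)$ be the Laurent coefficients of $Z$ in $q$. Each $Z_n(h,\cdot)$ is a Ward function on $\Sigma$. Summing the Taylor series in $h$ shows that its correlators are
$$\sum_\alpha e^{(\alpha,h)}\,\psi\langle a_1,\dots,a_m;\gamma_{n,\alpha}\rangle,$$
where $\gamma_n=0$ if $n\notin\mathbb N^r$.

By Lemma 4, $Z$ is periodic in $h$ under $2\pi i$ times the coroot lattice. It therefore has a Laurent expansion in $(q,e^h)$, which converges as stated by Cauchy's estimates. The coefficient $Z_{n,\alpha}$ has correlators $\psi\langle\cdots;\gamma_{n,\alpha}\rangle$, so it vanishes when $\gamma_{n,\alpha}=0$.

Finally, suppose $Z_{0,\lambda}=0$. Then all the correlators $\psi\langle\cdots;v\rangle$ vanish on $\Sigma$, and hence on $X$ by analytic continuation. By (I1), $\psi$ vanishes on the submodule generated by $v$. That submodule is the whole tensor product, so $\psi=0$. ∎

## 5. Proof of (A) and (B)

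For $\psi\in\mathcal V_\lambda$ and $q_e=e^{-t_e}$, put
$$s_t^\psi=\exp\Big(-\sum_e\frac{t_e|\lambda_e|^2}{2k}\Big)\,s_q .$$
Substitute (4.3) into (4.2) and complete the square. For every connection in normal form, flat or not, we get
$$s_t^\psi(A)=G_t\;e^{-c\|a\|^2}\sum_{n,\alpha}e^{-\sum_et_e\mathcal E_e}\,Z_{n,\alpha}(a),\qquad \mathcal E_e=n_e+(\lambda_e-\alpha_e,\nu_e).\tag{5.1}$$

**The gap.** Every affine weight of the module at $p_e^+$ is obtained from the highest one by subtracting affine simple roots, with multiplicities $m_{e,i}\in\mathbb N$. Thus $n_e=m_{e,0}$ and $\lambda_e-\alpha_e=\sum_{i\ge1}m_{e,i}\alpha_i-m_{e,0}\theta$. Consequently
$$\mathcal E_e=\sum_{i\ge0}m_{e,i}\,\ell_i(\nu_e)\ge0.$$

The $i$-th simple lowering operator kills the highest weight vector when $\ell_i(\lambda_e/k)=0$. Every other weight therefore has $m_{e,i}\ge1$ for some $i$ with $\ell_i(\lambda_e/k)>0$. Hence
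$$\sum_e\mathcal E_e\ge\delta_\lambda\qquad\text{whenever }(n,\alpha)\ne(0,\lambda).\tag{5.2}$$
This holds equally when $\lambda_e/k$ lies on a wall of the alcove.

**The estimates.** By Proposition 8, the sum $\sum e^{-2\sum_e\mathcal E_e}|Z_{n,\alpha}(a)|$ is bounded for $\nu\in\Delta^r$ and $a$ in a bounded set. Define
$$\tilde\sigma_\psi(A)=e^{-c\|a\|^2}Z_{0,\lambda}(a).$$
Use the bounded set of normal forms obtained after Lemma 6. For $\tau\ge2$, equations (5.1) and (5.2) give
$$|s_t^\psi|\le C\,G_t,\qquad |s_t^\psi-G_t\tilde\sigma_\psi|\le C\,G_t\,e^{-(\tau-2)\delta_\lambda}.\tag{5.3}$$

Over $\{\delta_\lambda>0\}$, the continuous sections $s_t^\psi/G_t$ thus converge locally uniformly. So $\tilde\sigma_\psi$ defines a continuous section of $L^k$ there. Lemma 2 and (5.3) also give
$$\limsup_{\tau\to\infty}\|s_t^\psi\|_\infty\le\max_{M^\lambda}|\tilde\sigma_\psi|.\tag{5.4}$$
The right side is read as zero if $M^\lambda$ is empty. The left side is a supremum over all connections, not only flat ones.

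**Identification of the limit.** A connection on $X$ with weights $\pm\lambda_e/k$ is standard beyond some value $u=R$. It therefore defines a connection on $C_t$ once $\tau>2R$.

Apply (5.4), Montel's theorem on each truncation of $X$, and a diagonal argument. Along some sequence with $\tau\to\infty$, the functions $s_t^\psi$ converge on all these connections. Equations (1.1) pass to the limit. The limit is thus a state $\sigma\in\mathcal H_\lambda$. By (5.1) it equals $\tilde\sigma_\psi$ on connections in normal form with $\nu=\lambda/k$. By (5.4),
$$\|\sigma\|_\infty=\max_{M^\lambda}|\sigma|.\tag{5.5}$$

Now consider two linear maps into the functions on these normal forms: restriction of states in $\mathcal H_\lambda$, and $\psi\mapsto\tilde\sigma_\psi$. The second is injective by Proposition 8, because normal forms give a dense set of $a\in\mathcal B$. We have just shown that its image lies in the image of the first.

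Since $\dim\mathcal H_\lambda\le\dim\mathcal V_\lambda$ by Proposition 5, both maps are injective and have the same image. So $\psi\mapsto\sigma$ is an isomorphism $\mathcal V_\lambda\cong\mathcal H_\lambda$.

Define $U_t\sigma=s_t^\psi$. As $\delta_\lambda\le1$, (5.3) proves (A). Statement (B) follows from (A), (5.5) and Lemma 3.

The fibres $M^\lambda$ are disjoint, so the pointwise limit of $U_t$ is injective on $\mathcal H_{\rm mix}$. This space is finite-dimensional, so finitely many evaluations detect injectivity. Hence $U_t$ is injective for large $\tau$. By (I2) and (I4) it is then an isomorphism. ∎

## 6. Proof of (C) and (D)

We need the leading term of a Gaussian integral at a singular value of a moment map. Related singular asymptotics for circle actions appear in [KR].

**Proposition 9.** *Let $H$ be a compact Lie group. Let $N$ be a Hamiltonian $H$-manifold whose moment map $J$ is proper over a neighbourhood of $0$. Suppose $N/\!/H$ is nonempty, connected and of dimension $2d_0$. Let $H'\subset H$ be a closed subgroup such that $N/\!/H'$ has pure dimension $2d$. Let $Q$ be an invariant positive definite quadratic form on $\operatorname{Lie}(H)^*$. Then, near $J^{-1}(0)/H'$, the measures*
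$$m_\varepsilon=\varepsilon^{d_0-d}\,e^{-Q(J)/\varepsilon^2}\,\mathrm{vol}_{N/\!/H'}$$
*converge weakly as $\varepsilon\to0$ to a finite measure on $J^{-1}(0)/H'$. Its image in $N/\!/H$ is a positive multiple of the Liouville measure.*

*Proof.* We use three facts from [SL]: the local normal form, the local finiteness of Liouville measures on symplectic quotients, and the connectedness and density of the principal stratum of a connected quotient.

**The local model.** Let $x\in J^{-1}(0)$ have stabilizer $H_x$. Near its orbit, $N$ is isomorphic to
$$E_0\times\big(H\times_{H_x}(\mathfrak m\times E)\big),\qquad J(w_0,[g,\xi,w])=\operatorname{Ad}_g^*\big(\xi+J_E(w)\big).$$
Here $\mathfrak m$ is the annihilator of $\operatorname{Lie}(H_x)$. The symplectic representation $E$ has no fixed vectors, and $J_E$ is its quadratic moment map. The group acts trivially on $E_0$, whose dimension $2d_x$ is that of the stratum of $[x]$ in $N/\!/H$.

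Thus $N/\!/H'$ is locally $E_0\times Y$, where $Y$ is the reduction of the second factor by $H'$. The dilation
$$R_b(\xi,w)=(b\xi,\sqrt b\,w)$$
multiplies the symplectic form of $Y$, the map $J$, and the proper function $\rho=|\xi|+|w|^2$ by $b$. It multiplies $\mathrm{vol}_Y$ by $b^{d-d_x}$.

**The principal stratum.** Here $d_x=d_0$, so in particular $d\ge d_0$. The stratum is open, so $J_E^{-1}(0)=\{0\}$. Hence $|J|$ is comparable to $\rho$. Homogeneity and local finiteness then give
$$0<\int_Ye^{-Q(J)}\,\mathrm{vol}_Y<\infty.$$
For continuous $f$ with compact support in the chart, a change of variables gives
$$\int f\,dm_\varepsilon=\int_{E_0\times Y}f(w_0,R_\varepsilon y)\,e^{-Q(J(y))}\,dw_0\,\mathrm{vol}_Y.$$
This converges as $\varepsilon\to0$, by dominated convergence.

So the limit exists over the principal stratum. Its image there is a locally constant positive multiple of the Liouville measure. The multiple is constant because the stratum is connected.

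**The other strata.** We claim that every point has a neighbourhood whose $m_\varepsilon$-mass is bounded for all $\varepsilon>0$. This is clear where $J\ne0$, and holds over the principal stratum by the above. We use descending induction on $d_x$.

Let $d_x<d_0$. Choose a ball $B\subset E_0$ and a shell $S=\{\rho_0/2\le\rho\le\rho_0\}$ such that $\overline B\times\{\rho\le\rho_0\}$ lies in the chart. A zero of $J$ in $\overline B\times S$ has $\xi=0$ and $w\ne0$. Its stratum contains both the $E_0$ directions and the ray through $w$, so it has dimension greater than $2d_x$.

By induction and compactness, $m_\varepsilon(B\times S)\le C$ for all $\varepsilon>0$. Scaling gives
$$m_\varepsilon(B\times R_bS)=b^{d_0-d_x}\,m_{\varepsilon/b}(B\times S)\le C\,b^{d_0-d_x}.$$
The set $\{\rho=0\}$ is null, because it has finite volume, is dilation invariant, and $d>d_x$. Summing over dyadic shells yields
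$$m_\varepsilon\big(B\times\{\rho<b\rho_0\}\big)\le C'\,b^{d_0-d_x}\qquad(0<b\le1).\tag{6.1}$$
This proves the claim.

By properness, the measures $m_\varepsilon$ are uniformly bounded on a compact neighbourhood of $J^{-1}(0)/H'$. Letting $b\to0$ in (6.1) shows that no weak limit has mass over a non-principal stratum. All weak limits agree over the principal stratum, so they coincide. ∎

**Application to $M$.** Let $K_e$ be the centralizer of $g_e=e^{2\pi i\lambda_e/k}$. Put $H=\prod_e(K_e\times K_e)$, and let $H'$ be the product of the diagonals.

Let $N$ be the moduli space of flat connections on $\overline\Sigma$, framed at one point of each boundary circle, whose boundary holonomies are $g_e^{\pm1}\exp(2\pi J_e^\pm)$ with $J_e^\pm\in\mathfrak k_e$ small. The cross-section, gluing and connectedness theorems of [MW, AMM] give the following.

* $N$ is a Hamiltonian $H$-manifold. Its moment map is a constant multiple of $(J_e^\pm)$ and is proper over a neighbourhood of $0$.
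* $N/\!/H'$ is a neighbourhood of $M^\lambda$ in $M$, with its symplectic structure.
* $N/\!/H=M_\lambda$, and this space is connected.

By (B), $M_\lambda$ is nonempty when $\mathcal H_\lambda\ne0$. The space $M$ has pure dimension, since irreducible connections are dense.

Near $\lambda_e/k$, the alcove is a Weyl chamber for $K_e$. Hence on $N/\!/H'$ we have
$$|\nu_e-\lambda_e/k|=|J_e^+|=|J_e^-|.$$
For $t=Tt^0$ this gives $G_t=e^{-TQ}$, where
$$Q=\frac k4\sum_et_e^0\big(|J_e^+|^2+|J_e^-|^2\big).$$
Away from $M^\lambda$, $G_t$ decays exponentially. Proposition 9 with $\varepsilon=T^{-1/2}$ therefore gives
$$T^{(d-d_\lambda)/2}\,G_t\,\mathrm{vol}_M\longrightarrow m_\lambda,\tag{6.2}$$
with $m_\lambda$ as described in (C).

By (A), $U_t\sigma=G_t\tilde\sigma+O(e^{-\eta T})$ near $M^\lambda$, and $U_t\sigma=O(e^{-\eta T})$ elsewhere, for some $\eta>0$. So (6.2) gives the limit in (C).

By Lemma 3 and (B), $|\sigma|^2$ descends to a nonzero continuous function on $M_\lambda$. The Liouville measure has full support, so $\int|\sigma|^2\,dm_\lambda>0$. Testing against a cutoff of $\tilde\sigma$ shows that the limit in (C) is nonzero.

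Since $G_t^2=G_{2t}$, the same argument gives the limit in (D). For different $\lambda$, the product of the two Gaussians is uniformly exponentially small. This completes the proof of the Theorem. ∎

## 7. Consequences

**The Jeffrey–Weitsman basis.** Take $K=SU(2)$ and a pants decomposition. Each nonempty $M_\lambda$ is a point. The space $\mathcal V_\lambda$ is one-dimensional when $\lambda$ satisfies the quantum Clebsch–Gordan rules, and is zero otherwise. These $\lambda$ label the Bohr–Sommerfeld fibres of [JW].

Each element of the sewn basis, suitably normalized, therefore converges pointwise to a unit parallel section on its own fibre and to zero elsewhere. This includes the fibres over the boundary of the moment polytope.

**Handlebodies.** For any $K$ and any pants decomposition, $M^0$ consists of the flat connections that extend over the handlebody in which the curves bound discs. Here $M_0$ is a point and $\dim\mathcal V_0=1$. The sewn vacuum block converges pointwise, without rescaling, to a nonzero parallel section on $M^0$, extended by zero.

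**Localization of the Verlinde number.** Let $\{s_j\}$ be any $L^2$-orthonormal basis of $\mathcal H(C_t)$. Along every ray $t=Tt^0$,
$$\nu_*\Big(\sum_j|s_j|^2\,\mathrm{vol}_M\Big)\longrightarrow\sum_{\lambda\in P_k^r}(\dim\mathcal V_\lambda)\cdot\big(\text{unit mass at }\lambda/k\big).$$
Indeed, take orthonormal bases of the $\mathcal H_\lambda$ and rescale their images under $U_t$. By (D), the Gram matrix of these sections tends to the identity. By (A), each concentrates on its fibre. So the terms of the factorization formula are the limiting masses of the Bergman measure on the Bohr–Sommerfeld fibres.

**Singular levels of torus actions.** In the setting of [LW2], with the convex function $|\mu|^2/2$, a holomorphic section $s\ne0$ of weight $\lambda$ evolves to a constant multiple of $e^{-t|\mu-\lambda|^2/2}s$. At a maximum of $|s|$ one has $\nabla s=0$, and hence $\mu=\lambda$. So $s$ does not vanish identically on that level.

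Proposition 9, with $H'$ trivial, gives a nonzero distributional limit after rescaling. For this ray, the regularity hypothesis on $\lambda$ in [LW2] is thus unnecessary.
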